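\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{{\mathcal H}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Threshold for ordered Hamilton cycles]
{On the threshold for ordered Hamilton cycles in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mark $k$ vertices of the random graph $G_{n,p}$, and list them in some
order. How large must $p$ be for a Hamilton cycle to visit them in this
order?

Frieze and Pegden showed that, if $k=o(n\log\log\log n/\log n)$, then it is
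enough for $p$ to be just above the threshold for Hamiltonicity. They
conjectured that this remains true for $k\le c\,n\log\log n/\log n$, for
some $c>0$.

We prove that their conjecture holds for every $c<1$, and for no other $c$.
More generally, we show that $\max\{\log n,\,e\,n^{k/n}\}/n$ is a sharp
threshold for all $k=o(n/\sqrt{\log n})$. This range is best possible. The
proof uses a greedy routing algorithm, which turns out to match the first
moment bound, including the constant $e$.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

Let $G=G_{n,p}$ be the binomial random graph on $\{1,\ldots,n\}$. For some
$k=k(n)\ge3$, we call $1,\ldots,k$ the {\it terminals}. A cycle is
{\it ordered} if it passes through all of the terminals, in their natural
cyclic order. Other vertices may appear between them. We let $\cH$ be the
event that $G$ has an ordered Hamilton cycle, and ask when $\cH$ becomes
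likely. It is convenient to work with the parameters
\[
d=np,\qquad \kappa=\frac{k\log n}{n}.
\]

Our main result locates the threshold.

\begin{thm}\label{T_main}
Suppose that $k=o(n/\sqrt{\log n})$, and put
\[
p_c=\frac{\max\{\log n,\;e^{1+\kappa}\}}{n}.
\]
For every fixed $\eps>0$, we have that $\P(\cH)\to0$ if
$p\le(1-\eps)p_c$, and that $\P(\cH)\to1$ if $p\ge(1+\eps)p_c$.
\end{thm}

When the first term in the maximum is the larger one, by a constant factor,
we can also describe the critical window.

\begin{thm}\label{T_window}
Fix $\eps>0$, and suppose that $\kappa\le\log\log n-1-\eps$. If
\[
d=\log n+\log(\log n+\kappa e^\kappa)+c_n
\]
and $c_n\to c\in[-\infty,\infty]$, then $\P(\cH)\to\exp(-e^{-c})$.
\end{thm}

In particular, we obtain the following, which settles a conjecture of Frieze
and Pegden \cite{FP23}.

\begin{cor}\label{C_FP}
Suppose that $d=\log n+\log\log n+\omega$, where $\omega\to\infty$ and
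$\omega=o(\log\log n)$. If $\kappa\le\log\log n-\log\log\log n$, then
$\P(\cH)\to1$. If $\kappa\ge\log\log n-1+\eps$, for some fixed $\eps>0$,
then $\P(\cH)\to0$.
\end{cor}

The formula for $p_c$ is false for some $k\sim2n/\sqrt{\log n}$ (see
Proposition \ref{P_range} below), so the range in Theorem \ref{T_main}
cannot be enlarged. We do not determine the threshold beyond this range.

\subsection{Previous results}

Koml\'os and Szemer\'edi \cite{KS83} proved that, when
$d=\log n+\log\log n+c$, the probability that $G$ is Hamiltonian tends to
$\exp(-e^{-c})$. This is the case $k=3$ of Theorem \ref{T_window}.

The ordered problem was introduced by Frieze and Pegden
\cite[\S1.2]{FP23}; see also the survey of Frieze \cite[\S3.6]{Fri19}. For
$d$ as in Corollary \ref{C_FP}, they proved that $\P(\cH)\to1$ if
$\kappa=o(\log\log\log n)$. They conjectured that $\kappa\le c\log\log n$ is
enough, for some constant $c>0$. By Corollary \ref{C_FP}, this is true
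exactly when $c<1$. Earlier, Robinson and Wormald \cite{RW01} had found
Hamilton cycles through $o(n^{2/5})$ given edges, in order, in random regular
graphs.

If the cycle is not required to be spanning, then we are essentially asking
for disjoint paths between given pairs of vertices. Broder, Frieze, Suen and
Upfal \cite{BFSU96} showed that a small constant times $n\log d/\log n$
pairs can be joined in a connected random graph, provided that the pairs are
well spread out. Dragani\'c, Krivelevich and Nenadov \cite{DKN22} proved a
result of this kind for spectral expanders. These bounds have the right order
of magnitude. However, since $p_c$ is exponential in $\kappa$, a constant
factor lost in the number of paths becomes a power lost in $d$. To prove
Theorem \ref{T_main}, we need to find the largest possible $\kappa$ up to an
{\it additive} error of $o(1)$.

\subsection{Two obstructions}\label{S_obs}

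There are two reasons why $\cH$ can fail.

The first is global. Typical distances in $G$ are about $\log n/\log d$, and
so there is only room for about $n\log d/\log n$ disjoint paths between
terminals. A first moment calculation sharpens this to
$\kappa\le\log d-1+o(1)$, which accounts for the term $e^{1+\kappa}$.

The second is local. An edge between two terminals is of no use, unless they
happen to be consecutive. Let us call $G$ {\it admissible} if
\begin{itemize}
\item every terminal has at least two non-terminal neighbors; and
\item every non-terminal has at least two neighbors, at least one of which
is a non-terminal.
\end{itemize}
The terminals that violate the first condition account for the term
$\kappa e^\kappa$ in Theorem \ref{T_window}.

We will show (see Proposition \ref{P_main} below) that nothing else goes
wrong. Note that, at the Hamiltonicity threshold, the two obstructions agree
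to first order, since both appear at $\kappa\sim\log\log n$. It is the local
one that comes first.

\subsection{Our strategy}

We join consecutive terminals one pair at a time, always by a short path
through the vertices that have not yet been used. When a fraction $x$ of the
vertices remain, they induce a graph with average degree about $xd$, and so
the next path should use about $\log n/\log(xd)$ of them. This suggests that
the number of paths we can find is
\begin{equation}\label{E_heur}
\frac{n}{\log n}\int_0^1\log(xd)\,dx=\frac{n}{\log n}(\log d-1),
\end{equation}
which is precisely the first moment bound.

The difficulty is that the set of unused vertices depends on $G$ in a
complicated way. We deal with this by fixing $G$ and randomizing the
{\it order} of the terminals instead. We show (in Section \ref{S_typ}) that
{\it every} large set of vertices has a core in which balls grow at almost
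the optimal rate. The order is then revealed one pair at a time (in Section
\ref{S_GRA}), so that each new pair is uniformly random, among those still
available, given everything that has happened so far. Such a pair can nearly
always be joined through the core.

Finally (in Section \ref{S_close}), we use two small reserves of vertices to
join the few pairs that were missed, and to collect all of the remaining
vertices on one last path. The tools for this step are recalled in Section
\ref{S_exp}.

\subsection{Related works}

Routing greedily along short paths is an old idea; see, e.g., Kleinberg and
Rubinfeld \cite{KR96}. Our treatment of the vertices of low degree is of the
kind that is standard near the Hamiltonicity threshold, as in Bollob\'as
\cite{Bol84}. Graphs in which {\it every} sequence of $k$ vertices lies, in
order, on a Hamilton cycle were introduced by Ng and Schultz \cite{NS97}. In
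this work, as in \cite{FP23}, the sequence is fixed before the graph is
sampled.

\section{Expanders}\label{S_exp}

In this section, we state the three results that we will use without proof.
We write $\deg(v,U)$ for the number of neighbors of $v$ in $U$, and
$\Gamma(X)$ for the set of vertices with a neighbor in $X$. A graph is
{\it $m$-joined} if there is an edge between any two disjoint sets of at
least $m$ vertices.

The first result is a spectral bound, which goes back to Feige and Ofek
\cite{FO05}. It follows from Lei and Rinaldo \cite[Theorem 5.2]{LR15} that
there is an absolute constant $C_0$ such that, if $d\ge\log n$, then with
high probability $\|A-pJ\|^2\le C_0d$. Here $A$ is the adjacency matrix of
$G$ and $J$ is the all-ones matrix. Applying $A-pJ$ to the indicator of a set
$U$, we find that
\begin{equation}\label{E_spec}
\sum_v\big(\deg(v,U)-p|U|\big)^2\le C_0d|U|
\qquad\text{for all }U.
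\end{equation}

The second result comes from the extendability method of Glebov, Johannsen
and Krivelevich, in the form given by Montgomery \cite{Mon19}. A subgraph $F$
of a graph $H$ is {\it $(D,m)$-extendable} if it has maximum degree at most
$D$ and, for all $X\subseteq V(H)$ with $0<|X|\le2m$,
\[
|\Gamma_H(X)\setminus V(F)|\ge(D-1)|X|-\sum_{v\in X\cap V(F)}(\deg_F(v)-1).
\]

\begin{thm}[{\cite[Corollary 3.12]{Mon19}}]\label{T_ext}
Let $D\ge3$ and $m\ge1$ be integers. Suppose that $H$ is $m$-joined, and
that $F$ is a $(D,m)$-extendable subgraph with at most $|V(H)|-10Dm$
vertices. Let $a,b$ be distinct vertices of $F$, each of degree at most $D/2$
in $F$. Then $H$ has a path $P$ from $a$ to $b$, of length
$2\lceil\log(2m)/\log(D-1)\rceil+1$ and with interior vertices outside of
$F$, such that $F\cup P$ is $(D,m)$-extendable.
\end{thm}

The third result is due to Dragani\'c, Montgomery, Munh\'a Correia,
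Pokrovskiy and Sudakov \cite{DMMPS24}. A graph on $N\ge3$ vertices is a
{\it $C$-expander} if it is $(N/2C)$-joined, and
$|\Gamma(X)\setminus X|\ge C|X|$ whenever $|X|<N/2C$.

\begin{thm}[{\cite[Theorem 7.1]{DMMPS24}}]\label{T_ham}
For every sufficiently large constant $C$, any two distinct vertices of a
$C$-expander are the ends of a Hamilton path.
\end{thm}

\section{Counting cycles}\label{S_count}

We begin with the global obstruction. It rules out ordered cycles of any
length.

\begin{prop}\label{P_first}
Fix $\eps>0$. Suppose that $k=o(n)$, $d\to\infty$ and
$\kappa\ge\log d-1+\eps$. Then, with high probability, $G$ has no ordered
cycle.
\end{prop}

\begin{proof}
The number of ordered cycles in $K_n$ that miss exactly $i$ vertices is
\[
\binom{n-k}{i}\frac{(n-i-1)!}{(k-1)!}\le\frac{(n-1)!}{i!\,(k-1)!}
\le\frac{n!}{i!\,k!}.
\]
Each of them is present with probability $p^{n-i}$. Summing over $i$, the
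expected number of ordered cycles in $G$ is at most $(n!/k!)\,p^ne^{1/p}$. By
Stirling's formula, the logarithm of this quantity is
\[
n(\log d-1-\kappa)+k\log(en/k)+n/d+O(\log n)\le-\eps n+o(n).\qedhere
\]
\end{proof}

For larger $k$, the paths between terminals are so short that it matters that
their lengths are integers.

\begin{prop}\label{P_range}
Let $j=\lfloor\frac12\sqrt{\log n}\rfloor$ and $k=\lceil n/(j+1/2)\rceil$,
and define $p_c$ as in Theorem \ref{T_main}. If $p=2p_c$, then
$\P(\cH)\to0$.
\end{prop}

\begin{proof}
Since $(\log n)/j-\kappa\to2$, we have that
$d=2e^{1+\kappa}\le\frac34n^{1/j}$ for large $n$. Therefore, the expected
number of pairs of consecutive terminals at distance at most $j$ is at most
$2kd^j/n=o(k/j)$. On the other hand, the terminals cut an ordered Hamilton
cycle into $k$ paths, of average length at most $j+1/2$. At least
$k/(2j+2)$ of these paths have length at most $j$. The claim follows by
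Markov's inequality.
\end{proof}

\section{Typical graphs}\label{S_typ}

Throughout Sections \ref{S_typ}--\ref{S_close}, we fix $\eps\in(0,1]$ and
assume that
\begin{equation}\label{E_ass}
d\ge\log n,\qquad(\log d)^2=o(\log n),\qquad\kappa\le\log d-1-\eps.
\end{equation}
All inequalities are claimed for large $n$, and implicit constants may depend
on $\eps$. We put
\[
L=\log d,\qquad\gamma=\eps/20,\qquad\delta=\gamma/L,\qquad K=\lceil L^2\rceil.
\]
Note that $d=n^{o(1)}$, that $L=d^{o(1)}$, and that
$k\le nL/\log n=o(\delta n)$.

Before sampling $G$, we fix three disjoint sets $R_1,R_2,R_3$ of
non-terminals, each of size $\delta n$ (which we treat as an integer). We
call them the {\it reserves}. A vertex is {\it bad} if it has fewer than
$\delta d/2$ neighbors in some reserve, and {\it good} otherwise. It is
{\it tiny} if it has fewer than $3K$ non-terminal neighbors. Every tiny
vertex is bad.

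We say that $G$ is {\it typical} if it satisfies \eqref{E_spec} and the
following conditions, where $C_1=3/\gamma$.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Every set $X$ of at most $nd^{-C_1}$ vertices spans at most
$(1+\gamma)|X|$ edges.
\item\label{T2} There are at most $n/d^2$ bad vertices.
\item\label{T3} Every ball of radius $2$ contains fewer than $K$ bad
vertices.
\item\label{T4} No tiny vertex is within distance $2$ of another bad vertex.
\end{enumerate}

\begin{lem}\label{L_typ}
With high probability, $G$ is typical.
\end{lem}

\begin{proof}
We have already discussed \eqref{E_spec}. By a union bound, \ref{T1} fails
with probability at most
\[
\sum_{1\le s\le nd^{-C_1}}
\left[\frac{en}{s}\left(\frac{esd}{2n}\right)^{1+\gamma}\right]^s
\le\sum_{s\ge1}(e^3/d)^s\to0.
\]

Next, let $T$ be any set of at most $2K+1$ vertices, and let $v\in T$. By
Chernoff's inequality, the probability that $\deg(v,R_i\setminus T)<\delta d/2$
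for some $i$ is at most $q=e^{-\delta d/10}$. This event occurs whenever $v$
is bad. For different $v\in T$, these events are independent of each other
and of the edges inside $T$. Since $q\le d^{-3}$, Markov's inequality gives
\ref{T2}.

If \ref{T3} fails, then some tree in $G$ on $j\le2K+1$ vertices contains $K$
bad vertices. The expected number of such trees is at most
\[
\sum_{j\le2K+1}\binom njj^{j-2}p^{j-1}2^jq^K
\le(2K+1)\,n\,(2ed)^{2K+1}q^K.
\]
This tends to $0$, as $K\delta d\ge\gamma L\log n$ and $\delta d\gg L$.

Finally, note that $d(1-k/n)\ge\log n-\kappa\ge\log n-L$. Hence, if
$|T|\le3$, the probability that $v\in T$ has fewer than $3K$ non-terminal
neighbors outside of $T$ is at most
\[
d^{3K}(1-p)^{n-k-3-3K}\le2d^{3K+1}/n.
\]
The expected number of paths of length $1$ or $2$ from a tiny vertex to a bad
vertex is therefore at most
\[
2(d+d^2)\,d^{3K+1}q=\exp\big(O(L^3)-\gamma d/(10L)\big)\to0.
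\]
This gives \ref{T4}.
\end{proof}

From now on, and until the end of the proof of Proposition \ref{P_main}, $G$
is a fixed graph that is typical and admissible.

\subsection{Expansion}

Let $m=\lceil n/d^{0.4}\rceil$.

\begin{lem}\label{L_mix}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item If $|Z|\le\delta n/20$, then at most $|Z|/d^{0.9}$ vertices have at
least $\delta d/10$ neighbors in $Z$.
\item If every vertex of $X$ has at least $\delta d/10$ neighbors in a set
$R$, then $|\Gamma(X)\cap R|\ge\min\{d^{0.9}|X|,\,\delta n/20\}$.
\item If $|U|\ge\delta n/20$, then at most $n/d^{0.9}$ vertices have at most
$(1-\gamma)p|U|$ neighbors in $U$.
\item $G$ is $m$-joined.
\end{enumerate}
\end{lem}

\begin{proof}
Each vertex counted in (a) contributes at least $(\delta d/20)^2$ to the sum
in \eqref{E_spec} for $Z$, so there are $O(L^2|Z|/d)$ of them. For (b), apply
(a) with $Z=\Gamma(X)\cap R$. Each vertex counted in (c) contributes at least
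$(\gamma p|U|)^2$ to \eqref{E_spec}, so there are $O(nL/d)$ of them.
Similarly, if $|U|\ge m$, then at most $C_0n^2/(d|U|)<m$ vertices have no
neighbor in $U$, which gives (d).
\end{proof}

The next lemma is what makes \eqref{E_heur} attainable. It is important that
it applies to all large sets at once, and that the growth rate $xd$ is reduced
only by a factor close to $1$. For $\delta/2\le x\le1$, we put
\[
\ell(x)=\frac{\log n}{\log((1-4\gamma)xd)}+C_2,
\qquad\text{where }C_2=2C_1+4.
\]
This function is positive, decreasing and $O(\log n)$.

\begin{lem}\label{L_core}
Every set $U$ of $xn\ge\delta n$ vertices has a subset $U'$, with
$|U'|\ge|U|/2$, such that every ball of radius $\ell(x)-1$ in $G[U']$
contains at least $\delta n/20$ vertices.
\end{lem}

We call $U'$ the {\it core} of $U$.

\begin{proof}
Let $\Delta=(1-2\gamma)xd$. Starting with $U$, repeatedly delete a vertex
that has fewer than $\Delta$ neighbors in the current set. Suppose that at
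some point we have deleted a set $X$ of $\lfloor\gamma|U|\rfloor$ vertices.
Each of them has fewer than $\Delta\le(1-\gamma)p|U\setminus X|$ neighbors in
$U\setminus X$. Then $|X|\le n/d^{0.9}$ by Lemma \ref{L_mix}(c), which is a
contradiction. Hence the process stops at a set $U'$, with $|U'|\ge|U|/2$,
that induces a graph of minimum degree at least $\Delta$.

Let $X$ be a ball in $G[U']$, and let $X^+$ be the ball with the same center
and radius larger by $1$. Suppose that $\Delta|X|\le nd^{-C_1}$. Either
$|X^+|\ge\Delta|X|$, or else \ref{T1} applies to both $X$ and $X^+$. In the
latter case, writing $e(\cdot)$ for the number of edges spanned,
\[
(1+\gamma)|X^+|\ge e(X^+)\ge\Delta|X|-e(X)\ge(\Delta-2)|X|.
\]
In both cases, $|X^+|\ge(1-4\gamma)xd\,|X|$. Therefore, after at most
$\ell(x)-C_2+1$ steps, the ball has more than $nd^{-C_1-1}$ vertices. By
Lemma \ref{L_mix}(b), at most $2C_1+2$ further steps bring its size up to
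$\delta n/20$.
\end{proof}

\subsection{Segments}

Next, we hide the bad vertices inside short paths.

\begin{lem}\label{L_seg}
There is a family of $h$ disjoint paths in $G$, where $k\le h\le k+n/d^2$,
with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each path has one or three vertices, has good ends, and contains at
most one terminal.
\item The union $V_0$ of the paths contains all terminals and all bad
vertices.
\item Each set $R_i'=R_i\setminus V_0$ has size at least $\delta n/2$, and
every good vertex has at least $\delta d/4$ neighbors in it.
\end{enumerate}
\end{lem}

We call these paths {\it segments}.

\begin{proof}
We let each bad vertex $v$ choose two of its neighbors.

If $v$ is tiny, then by admissibility it can do so in such a way that at most
one of the three vertices is a terminal. By \ref{T4}, the chosen vertices are
good, and are not adjacent to any other bad vertex.

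The other bad vertices choose one at a time. Such a vertex $v$ has at least
$3K$ non-terminal neighbors. Any one of them that is bad, or has been chosen
already, lies on the path of another bad vertex within distance $2$ of $v$.
By \ref{T3}, this rules out at most $3(K-1)$ of them. Hence $v$ can choose
two good non-terminals that have not yet been chosen.

This gives disjoint paths on three vertices, centered at the bad vertices.
Each terminal that is on none of them is good, and we make it a path on its
own. Then (a) and (b) hold, and the bounds on $h$ and $|R_i'|$ follow from
\ref{T2}. Finally, by \ref{T3}, any vertex has at most $3K\le\delta d/4$
non-terminal neighbors in $V_0$, which completes the proof of (c).
\end{proof}

\section{Greedy routing}\label{S_GRA}

We now describe the {\it greedy routing algorithm (GRA)}. It puts the
segments in a random order, and tries to join each one to the next as it
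goes.

{\bf Input.} GRA is given the graph $G$, the reserves, and the $h$ segments,
each of which is oriented arbitrarily.

{\bf Output.} GRA produces:
\begin{itemize}
\item an ordering of the segments;
\item the $h-1$ {\it links} $(a,b)$, where $a$ is the last vertex of a
segment and $b$ is the first vertex of the next one; and
\item a path from $a$ to $b$ for some of these links, which we call
{\it routed}. The other links are {\it postponed}.
\end{itemize}

{\bf Algorithm.} A {\it chain} is a sequence of segments. At all times, the
segments are partitioned into chains. We also keep track of a set $U$ of
unused vertices outside of the reserves, and of the set $Z$ of used vertices
in $R_1'$. Initially, each segment is a chain on its own, $Z=\emptyset$, and
$U$ consists of all vertices outside of $V_0\cup R_1\cup R_2\cup R_3$. Each
round has two steps.
\begin{itemize}
\item {\bf Linking step:} Choose an ordered pair of distinct chains uniformly
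at random, and concatenate them. This creates a link $(a,b)$, where $a$ is
the last vertex of the first chain and $b$ is the first vertex of the second.
\item {\bf Routing step:} Look for a path of the form $a,a',P,b',b$, where
$a',b'\in R_1'\setminus Z$ and $P$ is a path in $G[U]$ with at most
$\ell(|U|/n)$ vertices. If there is one, then use it to route the link, add
$a'$ and $b'$ to $Z$, and remove the vertices of $P$ from $U$. If not, then
postpone the link.
\end{itemize}

{\bf Termination.} GRA stops after $h-1$ rounds, when one chain is left.

The linking steps treat all segments alike, and do not depend on the routing
steps. Hence the final ordering is uniformly random. The paths that are found
have disjoint interiors, which avoid $V_0$, $R_2$ and $R_3$.

First, we check that GRA does not run out of vertices.

\begin{lem}\label{L_room}
At all times, $|U|\ge\delta n$.
\end{lem}

\begin{proof}
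For $\delta/2\le x\le1$, let
\[
\Phi(x)=n\int_\delta^x\frac{dz}{\ell(z)}.
\]
Consider a round that starts with $|U|=xn\ge\delta n$. It removes at most
$\ell(x)=o(\delta n)$ vertices from $U$. Since $\ell$ is decreasing, it
lowers $\Phi(|U|/n)$ by at most $1$. Initially, $|U|\ge(1-4\delta)n$, because
$|V_0|\le3h=o(\delta n)$. Therefore, by induction, it suffices to show that
$\Phi(1-4\delta)\ge h$.

Put $g(z)=\log((1-4\gamma)zd)$, so that $0<g(z)\le L$. Then
\[
\frac1{\ell(z)}=\frac{g(z)}{\log n+C_2g(z)}
\ge\frac{g(z)}{\log n}-\frac{C_2L^2}{(\log n)^2}.
\]
Using $\delta L=\gamma$ and $\log(1-4\gamma)\ge-5\gamma$, we have that
\[
\int_\delta^{1-4\delta}g(z)\,dz
\ge(1-5\delta)L+\log(1-4\gamma)+\int_0^1\log z\,dz
\ge L-1-10\gamma.
\]
As $L^2=o(\log n)$ and $10\gamma=\eps/2$, it follows that
\[
\Phi(1-4\delta)\ge\frac{n}{\log n}\big(L-1-\eps/2-o(1)\big).
\]
On the other hand, by \eqref{E_ass},
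\[
h\le k+\frac n{d^2}\le\frac{n}{\log n}\big(L-1-\eps+o(1)\big).\qedhere
\]
\end{proof}

Next, we show that almost all links are routed.

\begin{lem}\label{L_post}
With probability $1-O(L^2/d^{0.3})$, at most $n/(\sqrt d\log n)$ links are
postponed.
\end{lem}

\begin{proof}
Consider a round that starts with $j\ge2$ chains, and condition on all
previous rounds. This determines $U$ and $Z$. By Lemmas \ref{L_core} and
\ref{L_room}, the set $U$ has a core $U'$.

Let us say that a set $Y$ {\it blocks} a good vertex $w$ if all neighbors of
$w$ in $R_1'$ belong to $Z\cup Y$. If $|Y|\le n/d^{0.9}+1$, then
\[
|Z\cup Y|\le2h+n/d^{0.9}+1=o(\delta n).
\]
In this case, by Lemmas \ref{L_mix}(a) and \ref{L_seg}(c), the number of
vertices that $Y$ blocks is at most
\[
t=\frac{2h+n/d^{0.9}+1}{d^{0.9}}.
\]

Let $Y_1$ be the set of vertices with no neighbor in $U'$. By Lemma
\ref{L_mix}(c), we have that $|Y_1|\le n/d^{0.9}$. The vertex $a$ is uniform
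among $j$ distinct good vertices, and so it is blocked by $Y_1$ with
probability at most $t/j$.

Now condition also on $a$, and suppose that it is not blocked. Then $a$ has a
neighbor $a'\in R_1'\setminus Z$, which in turn has a neighbor $u\in U'$. Let
$B$ be the ball of radius $\ell(|U|/n)-1$ about $u$ in $G[U']$. Let $Y_2$
consist of $a'$ and all vertices with no neighbor in $B$. Since
$|B|\ge\delta n/20$, Lemma \ref{L_mix}(c) gives $|Y_2|\le n/d^{0.9}+1$. The
vertex $b$ is uniform among $j-1$ distinct good vertices, and so it is
blocked by $Y_2$ with probability at most $t/(j-1)$. If it is not blocked,
then it has a neighbor $b'\ne a'$ in $R_1'\setminus Z$ that is adjacent to
$B$, and the link can be routed.

Altogether, the link is postponed with probability at most $3t/j$. Note that
$t\ge n/d^{1.8}\ge1$. Hence the expected number of postponed links is at most
\[
\sum_{j=2}^h\min\{1,3t/j\}=O\big(t\log(n/t)\big)=O(tL).
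\]
Since $h=O(nL/\log n)$ and $d\ge\log n$, we have that
$t=O\big(nL/(d^{0.8}\log n)\big)$. The result follows by Markov's inequality.
\end{proof}

\section{Closing the cycle}\label{S_close}

We can now prove that the two obstructions in Section \ref{S_obs} are the
only ones.

\begin{prop}\label{P_main}
Under the assumptions \eqref{E_ass}, the probability that $G_{n,p}$ is
admissible but has no ordered Hamilton cycle tends to $0$.
\end{prop}

\begin{proof}
Fix a typical and admissible $G$, and run GRA. Suppose that at most
$n/(\sqrt d\log n)$ links are postponed. We claim that $G$ then has a
Hamilton cycle that visits the segments in the order chosen by GRA.

Let $D=\lceil d^{0.2}\rceil$, so that $Dm=o(\delta n)$. By Lemmas
\ref{L_mix}(b) and \ref{L_seg}(c), every set $X$ of at most $2m$ good
vertices satisfies
\begin{equation}\label{E_res}
|\Gamma(X)\cap R_i'|\ge D|X|,\qquad i=2,3.
\end{equation}

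First, we route the postponed links through $R_2'$. Let $T\subseteq V_0$ be
the set of their endpoints, and let $H=G[T\cup R_2']$. This graph is
$m$-joined, and all of its vertices are good. By \eqref{E_res}, the graph on
$T$ with no edges is $(D,m)$-extendable in $H$. We apply Theorem \ref{T_ext}
once for each postponed link, adding the new path to the extendable subgraph
each time. Its hypotheses continue to hold. Indeed, the two ends of a link are
distinct, and each vertex is in at most two links. Moreover, each path has
length $O(\log n)$, so the subgraph always has $O(n/\sqrt d)$ vertices,
whereas $|V(H)|-10Dm\ge\delta n/4$.

We now have a single path $Q$ in $G$ that passes through all segments in
order, and avoids $R_3'$. Let $W$ consist of the two ends of $Q$ and all
vertices outside of $Q$. Then $R_3'\subseteq W$, so $m=o(|W|)$, and all
vertices of $W$ are good.

We check that $G[W]$ is a $C$-expander, for any constant $C\ge2$. It is
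$(|W|/2C)$-joined, as it is $m$-joined. Let $X\subseteq W$, with
$|X|<|W|/2C$. If $|X|\le m$, then by \eqref{E_res} it has at least
$(D-1)|X|\ge C|X|$ neighbors in $W\setminus X$. If $|X|>m$, then it has at
least
\[
|W|-|X|-m\ge|W|/2>C|X|
\]
such neighbors. Therefore, by Theorem \ref{T_ham}, the ends of $Q$ are joined
by a Hamilton path of $G[W]$. Together with $Q$, this gives the claimed
cycle.

Each terminal lies on one segment, and no segment contains two terminals.
Hence GRA induces a uniformly random cyclic order $\sigma$ on the terminals,
whose law does not depend on $G$. By Lemma \ref{L_post}, uniformly over all
typical and admissible $G$, a proportion $1-o(1)$ of the orders $\sigma$ are
realized by a Hamilton cycle.

Finally, let $G=G_{n,p}$ be random again. For a fixed $\sigma$, let
$\pi(\sigma)$ be the probability that $G$ is admissible but does not realize
$\sigma$. By the above and Lemma \ref{L_typ}, the average of $\pi(\sigma)$
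over $\sigma$ tends to $0$. Permuting the terminals preserves both the law of
$G$ and admissibility. Therefore $\pi(\sigma)$ is the same for all $\sigma$,
and in particular it tends to $0$ for the natural order.
\end{proof}

\section{Thresholds}\label{S_thr}

It remains only to determine when $G$ is admissible. Note that $\P(\cH)$ is
non-decreasing in $p$ and non-increasing in $k$.

\begin{proof}[Proof of Theorem \ref{T_main}]
We may assume that $\eps<1$ and that $p=(1\pm\eps)p_c$. By passing to
subsequences, we may also assume that the same term attains the maximum in
$p_c$ for all $n$.

If $d=(1-\eps)\log n$, then with high probability $G$ has an isolated vertex.
If $d=(1-\eps)e^{1+\kappa}\ge(1-\eps)\log n$, then Proposition \ref{P_first}
applies. In either case, $\P(\cH)\to0$.

Now let $p=(1+\eps)p_c$. Since $\kappa=o(\sqrt{\log n})$, the assumptions
\eqref{E_ass} hold, with $\log(1+\eps)$ in place of $\eps$. The expected
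number of vertices with fewer than two non-terminal neighbors is at most
$n(1+d)e^{-(1-o(1))d}$, which tends to $0$. Hence $G$ is admissible with high
probability, and $\P(\cH)\to1$ by Proposition \ref{P_main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_window}]
By monotonicity, we may assume that $c$ is finite. Then
$d=\log n+O(\log\log n)$ and \eqref{E_ass} holds. Also, $dk/n=\kappa+o(1)$
and
\[
ne^{-d}\sim\frac{e^{-c}}{\log n+\kappa e^\kappa}.
\]

Call a vertex {\it deficient} if it is a non-terminal of degree at most $1$,
or a terminal with at most one non-terminal neighbor. These events have
probabilities asymptotic to $de^{-d}$ and $de^{-d+\kappa}$, respectively.
Since $kd\sim\kappa n$, the number $X$ of deficient vertices satisfies
\[
\E X\sim ne^{-d}(\log n+\kappa e^\kappa)\to e^{-c}.
\]
Consider any $r$ distinct vertices, where $r$ is fixed. With probability
$1-O(p)$ they span no edges. Given the edges among them, they are deficient
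independently. The conditional probability for each is at most $1+o(1)$ times
its unconditional value, and is asymptotic to this value if there are no such
edges. It follows that the $r$th factorial moment of $X$ tends to $e^{-cr}$,
and so $\P(X=0)\to\exp(-e^{-c})$.

The expected number of non-terminals with no non-terminal neighbor is
\[
O(ne^{-d+\kappa})
=O\left(\frac{e^\kappa}{\log n+\kappa e^\kappa}\right)\to0.
\]
Hence, outside of an event of probability $o(1)$, if $X=0$ then $G$ is
admissible, and so $\cH$ occurs by Proposition \ref{P_main}.

Conversely, suppose that $X>0$ and that $\cH$ occurs. Then some terminal is
deficient, and it must be adjacent to one of the two terminals next to it in
the cyclic order. Edges between terminals play no role in deficiency, so this
has probability at most $2p\,\E X\to0$. Therefore
$\P(\cH)=\P(X=0)+o(1)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C_FP}]
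If $\kappa\le\log\log n-\log\log\log n$, then $\kappa e^\kappa\le\log n$, and
Theorem \ref{T_window} applies with $c_n\ge\omega-\log2\to\infty$. For the
second statement, we may assume by monotonicity that $k=o(n)$. Since
$\log d=\log\log n+o(1)$, it follows from Proposition \ref{P_first}.
\end{proof}

\end{document}
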